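# A short proof of the regularity equivalence of the Szegő projections and the complex Green operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrington, Peloso and Raich proved that, under the weak $Y(q)$ condition, the complex Green operator is regular if and only if three Szegő-type projections are. We give a short, self-contained proof based on one commutator identity for the bounded operators $(\Lambda^{-s}+\varepsilon)^{-1}$. It needs neither elliptic regularization nor induction on the Sobolev index. It gives the equivalence on each Sobolev space separately, removing a loss of two derivatives.

## 1. The theorem

Let $M\subset\mathbb C^N$ be a smooth, compact, orientable CR submanifold of hypersurface type, of dimension $2n-1$, with the induced metric. Put $m=n-1$. Fix a purely imaginary vector field $V$ transversal to $T^{1,0}M\oplus T^{0,1}M$. In a local orthonormal frame $L_1,\dots,L_m$ of $T^{1,0}M$, the Levi matrix $\ell$ is given by
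$$[L_j,\bar L_k]\equiv \ell_{jk}V \pmod{T^{1,0}M\oplus T^{0,1}M}.$$
Let $\mu_1\le\dots\le\mu_m$ be its eigenvalues.

The manifold satisfies *weak $Z(q)$* if there is a smooth Hermitian form $\Upsilon$ on $T^{1,0}M$ whose matrix satisfies, at every point,
$$0\le\Upsilon\le I,\qquad \mu_1+\dots+\mu_q\ge\operatorname{tr}(\ell\Upsilon),\qquad \operatorname{tr}\Upsilon\ne q.$$
It satisfies *weak $Y(q)$* if it satisfies weak $Z(q)$ and weak $Z(m-q)$.

Let $G_q$ be the complex Green operator on $(0,q)$-forms. Let $S_j$ and $S'_j$ be the orthogonal projections of $L^2_{0,j}(M)$ onto the kernel of $\bar\partial_b$ and onto the closure of its range, respectively. They coincide when there are no harmonic $(0,j)$-forms.

**Theorem 1.** *Suppose that $M$ satisfies weak $Y(q)$, where $1\le q\le n-2$. Let $\mathcal X$ be either the Sobolev space $W^s$ for one real $s\ge0$, or $C^\infty$. Then $G_q$ is continuous on $\mathcal X$ if and only if $S_{q-1}$, $S_q$ and $S'_{q+1}$ are continuous on $\mathcal X$.*

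### Previous results

Boas and Straube [BS] proved the equivalence of regularity for the $\bar\partial$-Neumann operator and the Bergman projections on pseudoconvex domains. Under the hypotheses of Theorem 1, Harrington, Peloso and Raich [HPR, Theorem 2.1] proved:

- **(A)** If $G_q$ is continuous on $W^{s+2}$, then the three projections are continuous on $W^r$ for $0\le r\le s$.
- **(B)** If the three projections are continuous on $W^s$, then so is $G_q$.

Their main conclusion is the equivalence of exact regularity (continuity on every $W^s$, $s\ge 0$), and likewise of global regularity (continuity on $C^\infty$). Theorem 1 contains all these statements, since the range $0\le r\le s$ follows by interpolation with $L^2$.

The inequalities displayed in [HPR, Theorem 2.1] must be read as comparisons of operator norms, with constants depending on $M$ and the Sobolev index. They then amount to (A) and (B). They cannot be meant form by form: a nonzero $(0,q)$-form $u=\bar\partial_b^*v$ has $S_qu=0\ne G_qu$. The companion theorem of [HPR] for domains in Stein manifolds is not treated here.

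The proof in [HPR] is the only one I know. Both of its directions use the weighted Sobolev theory of [HR1, HR2]. That theory is obtained from a weighted $L^2$ estimate by elliptic regularization, a step later reworked in [KR, CR]. To it, [HPR] adds two propositions proved by induction on the Sobolev index, and a series of identities linking weighted and unweighted operators.

### What is new

1. Direction (A) is proved without weights, without geometry and without loss of derivatives. It holds for every first-order complex with closed ranges on a closed manifold (Proposition 3).
2. Direction (B) is proved without quoting any weighted Sobolev theory. One absorption argument handles the weighted Green operator. Proposition 3 then handles all the weighted solution operators at once.

Geometry enters only through the weighted $L^2$ estimate, which is known and also underlies [HPR]. We prove it in Section 6, so no result from CR analysis is assumed.

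Several ideas are borrowed. Solving with a weight and then projecting is the method of [BS], and the weights are Kohn's [K1]. The integration by parts in (6) below is that of [St, Lemma 3.2] and [HPR, Proposition 2.3]. Approximating a Sobolev norm by weaker norms is a classical device of Friedrichs and Hörmander.

## 2. Conventions

An *operator of order $k$* is a classical pseudodifferential operator between Hermitian bundles over a closed manifold. We use the standard calculus [T]. In particular, a commutator gains one order if one factor has scalar principal symbol.

On each bundle let $\Lambda=(I+\nabla^*\nabla)^{1/2}$. For real $s$, the operator $\Lambda^s$ has order $s$ and principal symbol $|\xi|^sI$ [Se]. Write $\|\cdot\|$ for the $L^2$ norm and $\|u\|_s=\|\Lambda^su\|\in[0,\infty]$.

By the closed graph theorem, an $L^2$-bounded operator that maps $W^\sigma$ into $W^s$, where $\sigma,s\ge0$, does so continuously. The same holds for $C^\infty$. Thus such an operator preserves $C^\infty$ exactly when, for every $s\ge0$, it maps some $W^\sigma$ into $W^s$.

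A first-order operator $D$ has domain $\{u\in L^2:Du\in L^2\}$. By Friedrichs' lemma, smooth sections are dense in this domain for the graph norm. Hence the Hilbert space adjoint $D^*$ is the formal adjoint, with domain defined in the same way.

Let $\Pi_D$ be the orthogonal projection onto $\ker D$. If $D$ has closed range, so does $D^*$. The *minimal solution operator* $D^+$ is then defined by
$$DD^+f=f-\Pi_{D^*}f,\qquad D^+f\perp\ker D.$$
It is bounded on $L^2$, and $(D^+)^*=(D^*)^+$.

A *complex* is a pair of first-order operators $E_0\xrightarrow{a}E_1\xrightarrow{b}E_2$ with $ba=0$. Put
$$Tu=(a^*u,bu),\qquad \Box=T^*T=aa^*+b^*b,\qquad H=\Pi_T.$$
In the orthogonal decomposition
$$L^2(E_1)=\ker T\oplus\overline{\operatorname{ran}a}\oplus\overline{\operatorname{ran}b^*},$$
the first two summands form $\ker b$, and the first and third form $\ker a^*$. Therefore $\operatorname{ran}T=\operatorname{ran}a^*\oplus\operatorname{ran}b$. So $T$ has closed range exactly when $a$ and $b$ do, and we then call the complex *closed*.

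For a closed complex, put $K=(T^*)^+$. The decomposition gives
$$Kf=\big(a^+f,(b^*)^+f\big),\qquad K^*(v,w)=(a^*)^+v+b^+w. \tag{1}$$
The Green operator $G$, which inverts $\Box$ on $(\ker T)^\perp$ and vanishes on $\ker T$, satisfies
$$G=K^*K,\qquad TG=K,\qquad T^*K=I-H. \tag{2}$$

When $a$ and $b$ are $\bar\partial_b$ in degrees $q-1$ and $q$, we have $G=G_q$ and
$$\Pi_a=S_{q-1},\qquad \Pi_b=S_q,\qquad \Pi_{b^*}=I-S'_{q+1},\qquad \Pi_{a^*}=I-S_q+H. \tag{3}$$

## 3. The commutator lemma

For $s\in\mathbb R$ and $\varepsilon>0$, set
$$A=(\Lambda^{-s}+\varepsilon)^{-1},\qquad (u,v)_A=(Au,Av),\qquad \|u\|_A=\|Au\|.$$
The spectral theorem gives three facts:

- $A$ is bounded and self-adjoint, so $\|u\|_A$ is finite for every $u\in L^2$.
- $\|Aw\|_r\le\|w\|_{r+s}$ for every real $r$.
- $\|u\|_A$ increases to $\|u\|_s$ as $\varepsilon\downarrow0$.

The first fact lets us absorb terms without knowing any regularity in advance. **All constants below are independent of $\varepsilon$.**

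**Lemma 2.** *Let $D$ have order one. There is a constant $c=c(D,s)$ such that, with $\rho(u)=c\|u\|_A$,*
$$\|DAu-ADu\|\le\rho(u),\qquad \big|(Du,v)_A-(u,D^*v)_A\big|\le\rho(u)\,\|v\|_A \tag{4}$$
*for all $u\in\operatorname{dom}D$ and $v\in\operatorname{dom}D^*$. If $B$ has order zero, then (4) holds for $D+B$ with*
$$\rho(u)=c\|u\|_A+C_B\|Au\|_{-1},$$
*where $c$ is the same constant.*

*Proof.* The commutator $\Gamma=[D,A^{-1}]=[D,\Lambda^{-s}]$ does not depend on $\varepsilon$, and it has order $-s$. By the second fact above,
$$\|A\Gamma w\|+\|\Gamma Aw\|\le c\|w\|.$$
On distributions we have
$$AD-DA=A\Gamma A,\qquad AD^*-D^*A=-A\Gamma^*A.$$
This proves the first inequality and shows that $Au\in\operatorname{dom}D$ and $Av\in\operatorname{dom}D^*$. Since $(DAu,Av)=(Au,D^*Av)$, it also gives
$$(Du,v)_A-(u,D^*v)_A=\big((A\Gamma+\Gamma A)Au,\,Av\big),$$
which proves the second inequality.

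Replacing $D$ by $D+B$ adds to $\Gamma$ the operator $\Gamma'=[B,\Lambda^{-s}]$. It has order $-s-1$, so $\|A\Gamma'w\|+\|\Gamma'Aw\|\le C_B\|w\|_{-1}$. ∎

We will also use the fact that $x^2\le y+zx$ implies $x\le\sqrt y+z$ for nonnegative real numbers.

## 4. From the Green operator to the projections

**Proposition 3.** *Let $(a,b)$ be any closed complex, and let $\sigma\ge s\ge0$. If $G$ maps $W^\sigma$ into $W^s$, then so do $D^+$ and $\Pi_D$ for each $D\in\{a,b,a^*,b^*\}$.*

*Proof.* Form $A$ with an arbitrary real index $r$, and let $f\in L^2$. For any first-order $D$ with closed range, write $f=h+D^*v$ with $h=\Pi_Df$ and $v=(D^*)^+f$. Since $Dh=0$, Lemma 2 gives
$$\|h\|_A^2=(h,f)_A-(h,D^*v)_A\le\|h\|_A\big(\|f\|_A+c\|v\|_A\big).$$
Thus
$$\|\Pi_Df\|_A\le\|f\|_A+c\|(D^*)^+f\|_A. \tag{5}$$

For $D=T$ this reads $\|Hf\|_A\le\|f\|_A+c\|Kf\|_A$. Hence, by (2) and Lemma 2,
$$\begin{aligned}\|Kf\|_A^2=(TGf,Kf)_A&\le\|Gf\|_A\big(\|f-Hf\|_A+c\|Kf\|_A\big)\\ &\le2\|Gf\|_A\big(\|f\|_A+c\|Kf\|_A\big).\end{aligned} \tag{6}$$
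Solving this inequality and letting $\varepsilon\to0$, we get
$$\|Kf\|_r\le\|f\|_r+C_r\|Gf\|_r\qquad(r\in\mathbb R,\ f\in L^2). \tag{7}$$

With $r=s$, (7) shows that $K$ maps $W^\sigma$ into $W^s$. Since $G$ is self-adjoint, the hypothesis also gives $\|Gf\|_{-\sigma}\le C\|f\|_{-s}$. With $r=-\sigma$, (7) then gives $\|Kf\|_{-\sigma}\le C\|f\|_{-s}$. By duality, $K^*$ maps $W^\sigma$ into $W^s$.

By (1), this proves the assertion for all four operators $D^+$. The assertion for $\Pi_D$ follows from (5) with $r=s$, on letting $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1

From now on, $M$ satisfies weak $Y(q)$, and $a,b$ are $\bar\partial_b$ in degrees $q-1,q$. The following $L^2$ estimate is proved in Section 6.

**Lemma 4.** *For every $\delta>0$ there is an invertible, self-adjoint, elliptic operator $F$ of order zero, acting on forms of each degree, with the following property. Put*
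$$\tilde a=FaF^{-1},\qquad \tilde b=FbF^{-1},\qquad \tilde T=(\tilde a^*,\tilde b).$$
*Then $\tilde T-T$ has order zero, and*
$$\|u\|\le\delta\|\tilde Tu\|+C_\delta\|u\|_{-1}\qquad(u\in\operatorname{dom}\tilde T). \tag{8}$$

By (8) and Rellich's lemma, $\tilde T$ has closed range. So the complex $(\tilde a,\tilde b)$ is closed, and hence so is $(a,b)$. In particular, $G_q$ exists. **Proposition 3 and (3) now prove the "only if" part of Theorem 1**, for both $W^s$ and $C^\infty$.

For the converse we need some regular solution of each equation, not necessarily the minimal one.

**Proposition 5.** *Let $s\ge0$.*

1. *If $D\in\{a,b,a^*,b^*\}$ and $g\in W^s\cap\operatorname{ran}D$, then $g=Du$ for some $u\in W^s$.*
2. *Every $h\in\ker T$ equals $S_qu$ for some $u\in W^s$.*

*Proof.* Let $c=c(T,s)$ be the constant of Lemma 2. Take $F$ from Lemma 4 with $\delta=1/(4c+2)$. Tildes refer to the complex $(\tilde a,\tilde b)$. By Lemma 2, (4) holds for $\tilde T$ with $\rho(u)=c\|u\|_A+C\|Au\|_{-1}$.

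Let $u\in\operatorname{dom}\tilde\Box$. The second inequality in (4) gives
$$\|\tilde Tu\|_A^2\le\|u\|_A\|\tilde\Box u\|_A+\rho(u)\|\tilde Tu\|_A,$$
so $\|\tilde Tu\|_A\le\|u\|_A+\|\tilde\Box u\|_A+\rho(u)$. Apply (8) to $Au$ and use the first inequality in (4):
$$\begin{aligned}\|u\|_A&\le\delta\big(\|\tilde Tu\|_A+\rho(u)\big)+C\|Au\|_{-1}\\ &\le\tfrac12\|u\|_A+\delta\|\tilde\Box u\|_A+C'\|Au\|_{-1}.\end{aligned}$$
Splitting the spectrum of $\Lambda$ at $1/\eta$ gives $\|Au\|_{-1}\le\eta\|u\|_A+\eta^{-s}\|u\|$. Take $\eta$ small, absorb, and let $\varepsilon\to0$. The result is
$$\|u\|_s\le C\big(\|\tilde\Box u\|_s+\|u\|\big)\qquad(u\in\operatorname{dom}\tilde\Box).$$

In particular, $\ker\tilde T\subset W^s$. Since $\tilde\Box\tilde Gf=f-\tilde Hf$, it follows that $\tilde G$ preserves $W^s$. By Proposition 3, so do the four minimal solution operators of $(\tilde a,\tilde b)$.

For part 1, take $u=F^{-1}\tilde a^+Fg$ if $D=a$, and $u=F(\tilde a^*)^+F^{-1}g$ if $D=a^*$. The formulas for $b$ and $b^*$ are the same.

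For part 2, note that $F^{-1}h\in\ker\tilde a^*=\ker\tilde T\oplus\operatorname{ran}\tilde b^*$. Hence $h=F\tilde h+b^*v$ for some $v$ and some $\tilde h\in\ker\tilde T\subset W^s$. Applying $S_q$ gives $h=S_qF\tilde h$. ∎

**Proof of the "if" part of Theorem 1.** Suppose that the three projections preserve $W^s$. By part 2 of Proposition 5, $\ker T\subset W^s$. So by (3), all four projections $\Pi_D$ preserve $W^s$.

Given $f\in W^s$, part 1 provides $u\in W^s$ with $Du=f-\Pi_{D^*}f$. Then
$$D^+f=u-\Pi_Du\in W^s. \tag{9}$$
By (1) and (2), $G_q=K^*K$ preserves $W^s$.

Suppose instead that the three projections preserve $C^\infty$. Given $s$, choose $\sigma$ with $S_qW^\sigma\subset W^s$. Part 2, applied with $\sigma$, gives $\ker T\subset W^s$. Thus harmonic forms are smooth, and all four $\Pi_D$ preserve $C^\infty$.

For smooth $f$ we may therefore take $u\in W^\sigma$ in (9), with $\sigma$ as large as we like. Hence $D^+f\in W^s$ for every $s$, and $G_q$ preserves $C^\infty$. ∎

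## 6. Proof of the $L^2$ estimate

Lemma 4 is a form of the basic estimate of [N, HR1, CR]. We use the microlocal splitting of Kohn [K2], the weights of Nicoara [N], and the integration by parts of Harrington and Raich [HR2].

We may assume that $M$ is connected. By Friedrichs' lemma, it suffices to consider smooth $(0,q)$-forms $u$. Constants $C$ are independent of the parameters $\tau$ and $t$ below, while $C_t$ may depend on $t$.

### Step 1. The Levi condition

Let $\bar\omega_j$ be the coframe dual to $\bar L_j$, and let $e_j=\bar\omega_j\wedge{}$. In the associated frame for forms, the $e_j$ are constant matrices. They satisfy $e_je_k^*+e_k^*e_j=\delta_{jk}$, and $\sum_j e_je_j^*=q$ on $(0,q)$-forms. Define a Hermitian endomorphism of $(0,q)$-forms, independent of the frame, by
$$\mathcal L_\Upsilon=\sum_{j,k}\ell_{kj}e_je_k^*-\operatorname{tr}(\ell\Upsilon).$$
Its eigenvalues are $\sum_{j\in J}\mu_j-\operatorname{tr}(\ell\Upsilon)$, where $|J|=q$.

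Let $\Upsilon_+$ and $I-\Upsilon_-$ be the forms given by weak $Z(q)$ and weak $Z(m-q)$, respectively. Then
$$0\le\Upsilon_\pm\le I,\qquad \pm\mathcal L_{\Upsilon_\pm}\ge0,\qquad q-\operatorname{tr}\Upsilon_\pm\ \text{has no zeros}. \tag{10}$$

### Step 2. Integration by parts

For real $\tau$, let $w_\tau=e^{-\tau|z|^2/2}$. Let $T_\tau$ be the operator $T$ of the complex $w_\tau\bar\partial_bw_\tau^{-1}$. Let $\alpha$ be the purely imaginary form $\frac12(\bar\partial-\partial)|z|^2$, restricted to $M$.

Let $\Theta$ be the symmetric part of a covariant derivative along $V$. Locally, $\Theta$ is $V$ plus a matrix function. Put $\Theta_\tau=\Theta+\tau\alpha(V)$, which is also symmetric. We claim that, for any smooth $\Upsilon$ with $0\le\Upsilon\le I$,
$$\operatorname{Re}(\mathcal L_\Upsilon\Theta_\tau u,u)+\tau\big((q-\operatorname{tr}\Upsilon)u,u\big)\le C\big(\|T_\tau u\|^2+\|u\|^2\big). \tag{11}$$

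Commutators of $T_\tau$ and $\Theta_\tau$ with functions do not depend on $\tau$. Using a partition of unity $\sum\zeta_\nu^2=1$, we may therefore assume that $u$ is supported in one frame neighbourhood.

Put $\nabla^\tau_X=X+\tau\alpha(X)$ and $Z_j=\nabla^\tau_{\bar L_j}=w_\tau\bar L_jw_\tau^{-1}$. Up to zero-order terms independent of $\tau$,
$$Z_j^*=-\nabla^\tau_{L_j},\qquad T_\tau=\Big(\sum e_j^*Z_j^*,\ \sum e_jZ_j\Big).$$
Since $d\alpha=\sum dz_\nu\wedge d\bar z_\nu$, we have $[\nabla^\tau_{L_k},\nabla^\tau_{\bar L_j}]=\nabla^\tau_{[L_k,\bar L_j]}+\tau\delta_{jk}$. Thus
$$[Z_j,Z_k^*]=\ell_{kj}\Theta_\tau+\tau\delta_{jk}+\mathcal R. \tag{12}$$
Here $\mathcal R$ denotes any combination of the $Z_i$, the $Z_i^*$ and $I$ with smooth matrix coefficients independent of $\tau$.

Define
$$\mathcal E=\sum_{j,k}\big((\delta_{jk}-\Upsilon_{jk})Z_ju,Z_ku\big)+\sum_{j,k}\big(\Upsilon_{jk}Z_k^*u,Z_j^*u\big).$$
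Both sums are nonnegative. The anticommutation relations and integration by parts give
$$\begin{aligned}\Big\|\sum e_j^*Z_j^*u\Big\|^2+\Big\|\sum e_jZ_ju\Big\|^2&=\sum_j\|Z_ju\|^2+\sum_{j,k}\big(e_je_k^*[Z_j,Z_k^*]u,u\big)\\ &=\mathcal E+\sum_{j,k}\big((e_je_k^*-\Upsilon_{jk})[Z_j,Z_k^*]u,u\big)+(\mathcal Ru,u).\end{aligned}$$
After inserting (12), we see that (11) follows from
$$|(\mathcal Ru,u)|\le\mathcal E+C\|u\|^2. \tag{13}$$

To prove (13), put $Y_k=\sum_j\Upsilon_{jk}Z_j$. Since $(I-\Upsilon)^2\le I-\Upsilon$ and $\Upsilon^2\le\Upsilon$,
$$\|(Z_k-Y_k)u\|\le\mathcal E^{1/2},\qquad \|Y_k^*u\|\le\mathcal E^{1/2}+C\|u\|.$$
For a smooth matrix function $\beta$, it follows that
$$|(\beta Z_ku,u)|\le|(\beta(Z_k-Y_k)u,u)|+|(u,Y_k^*\beta^*u)|\le C\big(\mathcal E^{1/2}+\|u\|\big)\|u\|.$$
The term $(\beta Z_k^*u,u)=(u,\beta^*Z_ku)+O(\|u\|^2)$ obeys the same bound. This proves (13), and hence (11).

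### Step 3. The operator $F$

The principal symbol of $T$ satisfies $\sigma(T)^*\sigma(T)=\sum_j|\xi(\bar L_j)|^2I$. So it is injective off the set $\Sigma$ of nonzero real covectors that annihilate $T^{0,1}M$. The principal symbol $\theta$ of $\Theta$ is real, scalar and nonzero on $\Sigma$. Put $\Sigma^\pm=\Sigma\cap\{\pm\theta>0\}$.

Say that two operators *agree near* $\Sigma^\pm$ if their difference has order $-\infty$ in a conic neighbourhood of that set. Fix operators $\Psi_\pm$ of order zero that are microsupported in $\{\pm\theta>0\}$ and agree with $I$ near $\Sigma^\pm$. Choose them with scalar principal symbols, the same in each form degree. Put $\Psi_0=I-\Psi_+-\Psi_-$.

For $t>0$, set
$$\tau_\pm=t\,\operatorname{sgn}(q-\operatorname{tr}\Upsilon_\pm),\qquad F=\Psi_0^*\Psi_0+\Psi_+^*w_{\tau_+}\Psi_++\Psi_-^*w_{\tau_-}\Psi_-.$$
Since $\Psi_0+\Psi_++\Psi_-=I$, both $F$ and its scalar principal symbol are bounded below by positive constants. Hence $F^{-1}$ exists and has order zero, and $\tilde T-T$ has order zero. Near $\Sigma^\pm$, the operator $F$ agrees with $w_{\tau_\pm}$, so $\tilde T$ agrees with $T_{\tau_\pm}$.

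### Step 4. The Levi term

Fix a sign, and put $P=\pm\mathcal L_{\Upsilon_\pm}\ge0$. There is a symmetric operator $R$ of order $\frac12$, with scalar principal symbol, such that $(R^2\mp\Theta_{\tau_\pm})\Psi_\pm$ has order $-1$. Indeed, take $R=R_0+R_1$, with $R_0$ and $R_1$ symmetric of orders $\frac12$ and $-\frac12$. Near the microsupport of $\Psi_\pm$, prescribe their principal symbols to be $r_0=\sqrt{\pm\theta}$ and $\sigma_0(\pm\Theta_{\tau_\pm}-R_0^2)/(2r_0)$.

For smooth $v$,
$$\operatorname{Re}(PR^2v,v)=(PRv,Rv)+\tfrac12\big([[P,R],R]v,v\big).$$
The first term is nonnegative, and the double commutator has order $-1$. Taking $v=\Psi_\pm u$ gives
$$\operatorname{Re}\big(\mathcal L_{\Upsilon_\pm}\Theta_{\tau_\pm}\Psi_\pm u,\Psi_\pm u\big)\ge-C_t\|u\|_{-1}\|u\|.$$
By (10) and (11), we conclude that
$$\sqrt t\,\|\Psi_\pm u\|\le C\big(\|T_{\tau_\pm}\Psi_\pm u\|+\|u\|\big)+C_t\|u\|_{-1}. \tag{14}$$

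### Step 5. The elliptic region

Let $X$ be one of the three operators
$$\sqrt t\,\Psi_0,\qquad T_{\tau_+}\Psi_+-\Psi_+\tilde T,\qquad T_{\tau_-}\Psi_--\Psi_-\tilde T.$$
Each has order zero and agrees with $0$ near $\Sigma$. Since $\sigma(\tilde T)=\sigma(T)$ is injective off $\Sigma$, we can write $X=Y\tilde T+Y'$ with $Y$ and $Y'$ of order $-1$. Also,
$$\|\tilde Tu\|_{-1}^2\le\|\tilde Tu\|\,\|\tilde Tu\|_{-2}\le C_t\|\tilde Tu\|\,\|u\|_{-1}.$$
Hence
$$\|Xu\|\le\|\tilde Tu\|+C_t\|u\|_{-1}. \tag{15}$$

The operators $\Psi_\pm$ do not depend on $t$, and $u=\Psi_0u+\Psi_+u+\Psi_-u$. So (14) and (15) give
$$\sqrt t\,\|u\|\le C\big(\|\tilde Tu\|+\|u\|\big)+C_t\|u\|_{-1}.$$
For $t$ large, this implies (8). Lemma 4 is proved, and with it Theorem 1. ∎
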